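\documentclass[twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cO}{{\mathcal O}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\proj}{\mathbb P}
\newcommand{\ra}{\rightarrow}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Adjunction beyond the first-reduction]{Adjunction Theory of quasi-polarized pairs beyond the first-reduction}
\author{Claude}
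\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a nef and big line bundle on a complex projective variety $X$ of dimension $n\geq 4$, and let $a$ be the least number for which $K_X+aL$ is pseudo-effective on a resolution. The pairs with $a>n-2$ are known; we treat the range $a>n-3$. We prove that the denominators of $a$ which occur in this range are exactly $1,2,\dots,66$. In particular $a\geq n-3+\frac1{66}$, and this is optimal in every dimension. The denominator is $66$ exactly when the Minimal Model Program takes $(X,L)$ to $(\proj(1,5,6,22,33,66,\dots,66),\cO(66))$. No assumption is made on the sections of $L$.
\end{abstract}

\maketitle

\section{Introduction}

A {\bf quasi-polarized pair} $(X,L)$ consists of a complex projective variety $X$, of dimension $n$, and a nef and big line bundle $L$. Adjunction Theory orders these pairs by their {\bf Fujita invariant} $a(X,L)$, the least $t\geq 0$ such that $K_X+tL$ is pseudo-effective on a resolution of $X$.

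The pairs with $a(X,L)>n-1$ were described by T. Fujita \cite{Fu1}, assuming the Minimal Model Program (MMP), and by A. H\"oring \cite{Ho}, using \cite{BCHM}. M. Andreatta \cite{An} reached the range $a(X,L)>n-2$ by means of a first-reduction. This is a Mori fiber space on which the polarization is still a line bundle; its possible fibers are known by work of Fujita and of T. Sano \cite{Sa}.

Between $n-3$ and $n-2$ much less is known. Fujita studied smooth $X$ with ample $L$ in \cite{Fu2}, and Andreatta and L. Tasin studied single birational contractions in \cite{AT1,AT2}. The theorems of G. Di Cerbo \cite{DC} and of J. Han and Z. Li \cite{HL} on Fujita's spectrum conjecture show that, for fixed $n\geq4$, the invariant takes finitely many values there. They rest on the boundedness of Fano varieties and give no explicit bound.

In this paper we find the optimal bound (Theorem \ref{main}). If $n\geq 4$ and $a(X,L)>n-3$, then the denominator of $a(X,L)$ is at most $66$. Each value $n-3+1/q$ with $1\leq q\leq 66$ occurs, and the denominator $66$ characterizes one weighted projective space. We do not decide which of the other fractions with denominator less than $66$ occur.

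The main difficulty is that below $n-2$ the polarization ceases to be Cartier during the MMP, and we have no global sections with which to cut down to a threefold. In Section \ref{good} we show that local sections do cut out terminal threefolds; the argument follows the method of V. Alexeev \cite{Al} and F. Ambro \cite{Am}, see also \cite{AT2}. This is enough for a Riemann--Roch formula with a basket, whose multiplicities may be negative (Section \ref{RR}). We combine it with Bogomolov's inequality, as Y. Kawamata did for Fano threefolds in \cite{Ka}. The idea of controlling the destabilizing subsheaves through the log leaves of C. Araujo and S. Druel \cite{AD} comes from the work of H. Liu and J. Liu \cite{LL}; in Section \ref{slopes} we prove the sharp estimates needed here. The extremal case is related to the Fano threefold $X_{66}\subset\proj(1,5,6,22,33)$, which C. Jiang characterized by its volume in \cite{Ji}.

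We end with applications to the pseudo-effectivity of $K_X+(n-3)L$ (Corollary \ref{gap}) and to threefold sections of embedded varieties (Corollary \ref{sections}).

\section{Notation and Preliminaries}

We work over $\C$ and use the language of \cite{KM} and \cite{BS}. In a list of weights, $q^{(k)}$ stands for $k$ entries equal to $q$. The denominator of a rational number is taken in lowest terms. If $X$ has canonical singularities, $a(X,L)$ can be computed on $X$ itself.

We need two results of \cite{An}. The first follows from Theorem 5.1 of that paper; the second is Proposition 3.6 there (see also \cite{AT1}).

\begin{theorem}\label{known}
1) The Fujita invariant of a quasi-polarized pair of dimension $k$ is at most $k+1$, and lies neither in $(k,k+1)$ nor in $(k-1,k-\frac12)$.

2) Let $(X,L)$ be quasi-polarized, with $X$ terminal, $\Q$-factorial and of dimension $k$. A birational extremal ray $R$ with $L\cdot R>0$ and $(K_X+(k-2)L)\cdot R<0$ contracts a divisor to a smooth point, and the push-forward of $L$ is nef, big and Cartier.
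\end{theorem}

To follow the polarization through the MMP we use generalized pairs \cite{BZ}. Let $(V,\Delta)$ be a log pair and $\pi:W\ra V$ a projective resolution. Let $M$ be a Cartier divisor on $W$, nef over $V$, such that $H=\pi_*M$ is $\Q$-Cartier. We freely replace $W$ by a higher model and $M$ by its pull-back. Write
$$\pi^*H=M+G .$$
By \cite[Lemma 3.39]{KM}, $G$ is effective and its support is a union of fibers. For a prime divisor $E$ over $V$ let $g_E$ be its coefficient in $G$, and $\alpha_E$ its log discrepancy for $(V,\Delta)$. We call $(V,\Delta+aM)$ {\bf klt}, resp.\ {\bf lc}, if $\alpha_E>ag_E$, resp.\ $\alpha_E\geq ag_E$, for all $E$. We call it {\bf canonical} if $\alpha_E\geq 1+ag_E$ for all exceptional $E$.

\smallskip
We recall Reid's Riemann--Roch formula \cite[Sections 6 and 10]{Re}. A terminal threefold point has a $\Q$-smoothing to a collection of points $Q$ of type $\frac1{r_Q}(1,-1,b_Q)$, with $r_Q\geq2$, called its {\bf basket}. The total basket is constant in $\Q$-Gorenstein deformations. A $\Q$-Cartier Weil divisor $D$ is locally a multiple of the canonical class, say $D\sim i_Q(D)K$ at $Q$. Put
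$$w(x)=x-\frac1x,\qquad c_Q(D)=-i\,\frac{r^2-1}{12r}+\sum_{j=0}^{i-1}\frac{\overline{jb}\,(r-\overline{jb})}{2r},$$
where $(r,b,i)=(r_Q,b_Q,i_Q(D))$ and the bar is the residue modulo $r$. On a projective terminal threefold
\begin{equation}\label{reid}
\chi(D)=\frac{D(D-K)(2D-K)}{12}+\frac{(2D-K)c_2}{24}+\sum_Q\Big(c_Q(D)+\frac{w(r_Q)}{24}\Big).
\end{equation}

\section{Minimal Model Program and Fano reduction}

\begin{lemma}\label{mmp}
Let $W$ be smooth and projective and $M$ nef, big and Cartier. Let $D$ be zero, or a reduced simple normal crossing divisor which is the support of an effective nef and big divisor. Assume that
$$\theta=\inf\{t: K_W+D+tM \hbox{ is pseudo-effective}\}$$
is positive. Then there are a birational contraction $W\dashrightarrow V$, with $V$ klt and $\Q$-factorial, and a Mori fiber space $V\ra T$ such that
$$K_V+D_V+\theta H\equiv_T0\quad\hbox{and}\quad (V,D_V+\theta M)\hbox{ is lc.}$$
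Here $D_V$ and $H$ are the push-forwards of $D$ and $M$. In particular $\theta$ is rational. If $D=0$, then $V$ is terminal and $(V,\theta M)$ is canonical.
\end{lemma}

\begin{proof}
Let $N$ be the nef divisor with support $D$, and let $\eta>0$ be small. Then $D+\theta M=(D-\eta N)+(\eta N+\theta M)$ is $\mathbb R$-linearly equivalent to a big klt boundary. By \cite{BCHM} an MMP with scaling leads to a model $V_1$ on which the transform of $K_W+D+\theta M$ is semiample. It is not big, so it defines a fibration $V_1\ra T_1$, and $K_{V_1}$ is not pseudo-effective over $T_1$. A $K_{V_1}$-MMP over $T_1$ ends with $V\ra T$.

The numbers $\alpha_E-\theta g_E$ do not decrease in the first program, and they increase for the divisors it contracts. They do not change in the second. If $D=0$ this shows that $V_1$, and hence $V$, is terminal; the other claims follow as well.
\end{proof}

\begin{definition}
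Let $(X,L)$ be quasi-polarized with $a=a(X,L)>0$. Apply the lemma to a resolution $W$ of $X$ and the pull-back $M$ of $L$, with $D=0$. We call $(V,H)$, together with $V\ra T$, a {\bf Fano reduction} of $(X,L)$.
\end{definition}

\begin{lemma}\label{cartier}
Let $V$ be projective and terminal of dimension $k$, let $M$ be nef and big, and let $(V,aM)$ be canonical. If $a>k-2$ then $H$ is Cartier. If $a>k-3$ then $H$ is Cartier outside a finite set.
\end{lemma}

\begin{proof}
We may assume $k\geq3$. Let $a>k-2$. Over $V$ the divisor $K_W+(k-2)M$ is equivalent to a combination of all the exceptional divisors, with positive coefficients. So its MMP over $V$ ends with a small model of $V$. The transform of $M$ stays nef, big and Cartier: either it is trivial on the ray, or Theorem \ref{known} 2) applies. At the end it is the pull-back of $H$, and $H$ is Cartier by the base point free theorem.

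If $a>k-3$, apply this to a general hyperplane section $V'$. The restriction of $\cO_V(H)$ to $V'$ is reflexive, hence invertible. Thus $H$ is Cartier along $V'$.
\end{proof}

The next list is due to Fujita and Sano \cite{Sa}. We include a short proof of the last case.

\begin{proposition}\label{list}
Let $F$ be terminal and projective of dimension $f$, with $-K_F\equiv aH$, where $H$ is ample and Cartier and $a>\max\{1,f-2\}$. Then $(F,H)$ is one of the following:
\begin{itemize}
\item $(\proj^f,\cO(1))$, with $a=f+1$, or a quadric, with $a=f$;
\item a generalized cone over $(\proj^2,\cO(2))$, with $a=f-\frac12$;
\item a del Pezzo variety, that is $a=f-1$;
\item a weighted complete intersection with $H=\cO(q)$, $q\geq 2$ and $a=f-2+\frac1q$:
$$F_6\subset\proj(1,1,2,3,q^{(f-2)}),\ q\leq6;\qquad F_4\subset\proj(1,1,1,2,q^{(f-2)}),\ q\leq4;$$
$$F_3\subset\proj(1^{(4)},q^{(f-2)}),\ q\leq3;\qquad F_{2,2}\subset\proj(1^{(5)},q^{(f-2)}),\ q=2.$$
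\end{itemize}
\end{proposition}

\begin{proof}
For $a>f-1$ see \cite[Section 7.2]{BS}. Let $a=f-2+p/q$, with $p<q$ coprime; then $f\geq3$. By \cite{Al}, when $a>f-2$ a general member of $|H|$ is terminal. So $f-2$ general members cut out a smooth del Pezzo surface $S$.

Take an integral combination $A$ of $K_F$ and $H$ with $qA\equiv H$. Divisors numerically proportional to $H$ have no intermediate cohomology, so their sections lift from $S$. Hence $qA\sim H$. Moreover $R_S=\bigoplus H^0(S,jA)$ is the quotient of $\bigoplus H^0(F,jA)$ by a regular sequence $y_1,\dots,y_{f-2}$ of degree $q$, so that relations and syzygies of $R_S$ lift. The lifting is not trivial: otherwise $F$ is a generalized cone whose vertex has log discrepancy $p/q<1$.

Thus $R_S$ has a minimal relation of degree at least $q>p$. Since $-K_S=pA|_S$, this gives $p=1$. If $K_S^2\geq5$, the relations are quadrics $Q_i$ and the linear syzygies generate all syzygies. Then $q=2$, and in a lifting $Q_i+l_i(y)$ the $l_i$ satisfy every linear syzygy. Hence $Q_il_j=Q_jl_i$, and all $l_i$ vanish. The degrees $K_S^2\leq4$ give the list.
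\end{proof}

\begin{remark}
Some of these pairs, for instance $(\proj(1,1,2,3),\cO(6))$, have to be added to the list in Proposition 3.5 B) of the arXiv version of \cite{An}.
\end{remark}

\section{Good divisors}\label{good}

\begin{lemma}\label{nonvan}
Let $Z$ be smooth and projective of dimension $d$, let $M$ be nef and Cartier, and let $C\geq0$ be an integral divisor with
$$C\equiv K_Z+\Theta+\lambda M+P .$$
Here $(Z,\Theta)$ is klt, $P$ is ample and $\lambda\geq\max\{-1,d-2\}$. Assume that $M\equiv0$, or that $h^0(C-iM)=0$ for $1\leq i\leq d-2$. Then $h^0(C+M)>0$.
\end{lemma}

\begin{proof}
The case $d=0$ is trivial. On a curve of genus $g$ we have $\deg(C+M)\geq\max\{0,2g-1\}$, which suffices. Let $d\geq2$. By Kawamata--Viehweg vanishing, $p(i)=\chi(C+iM)$ equals $h^0(C+iM)$ for $i\geq2-d$. In particular $p(0)\geq1$, which settles the case $M\equiv0$. In the other case the $(d-1)$-th difference of $p$ on $2-d,\dots,1$ is
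$$p(1)-(d-1)p(0)=\tfrac12M^{d-1}\cdot\big(C+\Theta+P+(\lambda+3-d)M\big)\geq0 .\qedhere$$
\end{proof}

For the rest of this section $(V,\Delta+aM)$ is klt of dimension $n$, with $a>0$, and we are in one of two cases.

\smallskip
{\bf Local case:} $V$ is affine, $\Delta=0$ and $a>n-3\geq0$.

{\bf Global case:} $V$ is projective, $M$ is nef, $H$ and $-(K_V+\Delta+aH)$ are ample, and $a\geq n-2$.

\smallskip
Write $K_W+\Delta_W=\pi^*(K_V+\Delta)$. Fix a very small effective $\Q$-divisor $J$ with $-J$ ample over $V$. All divisors on $W$ may be assumed to have simple normal crossing support. In the global case, Lemma \ref{nonvan} applies on $W$ to the exceptional divisor $C=-\lfloor\Delta_W+aG+J\rfloor$. So $|H|\neq\emptyset$ in both cases.

Write $\pi^*|H|=|M'|+G'$, with $|M'|$ free, and let $g'_E$ be the coefficients of $G'$. Note that $g'_E-g_E\in\Z$. Let $S_1,S_2,\dots$ be general members of a free subsystem of $|M'|$, and put
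$$\Gamma(t,\lambda)=\Delta_W+tG'+\lambda G+J .$$
Then
$$-(K_W+\Gamma(t,\lambda))\equiv tM'+\lambda M+\hbox{(ample)}.$$
In the local case this holds over $V$, for all $t$ and $\lambda$. In the global case it holds if $t+\lambda=a$, which we then always assume.

\begin{lemma}\label{lift}
Let $0\leq j\leq t$, $\lambda\geq-1$ and $\Xi=\Gamma(t,\lambda)+S_1+\dots+S_j$. Let $E=E_1,\dots,E_u$ be components of $\Xi$ with coefficient $1$, and let $Z$ be a component of their intersection. Assume that all other components of $\Xi$ which meet $Z$ have coefficient less than $1$, and that $g'_E>g_E$.

1) If $\lambda\geq0$ and $G'$ is exceptional, then $Z\subset S_1\cap\dots\cap S_j$.

2) In the local case assume also that $g_E>0$ or $G=0$. Then $\dim Z>\lambda+2$.
\end{lemma}

\begin{proof}
Put $C=\sum E_h-\lfloor\Xi\rfloor$. Then $C|_Z\geq0$, $\pi_*C\leq0$ and
$$C+iM\equiv K_W+\sum E_h+\{\Xi\}+(\lambda+i)M+\hbox{(ample)}.$$
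Let $i\geq-\lambda$ be an integer. Restricting to $E_1$, $E_1\cap E_2,\dots$ and using vanishing, we see that $H^0(W,C+iM)\ra H^0(Z,C+iM)$ is onto. So a nonzero section on $Z$ yields a divisor $R$ on $V$ with
$$R\sim iH,\qquad R\geq-\pi_*C\geq0,\qquad \ord_E\pi^*R=ig_E .$$

For 1) take $i=0$; the section exists since $C|_Z\geq0$. If $Z\not\subset S_h$, then $R\geq\pi_*S_h\in|H|$. This gives $0\geq g'_E$, which is false.

For 2), note that there is no section for $i=1$, because $g'_E>g_E$. There is none for $i<0$ either, if $H$ is ample on a projective variety or if $g_E>0$. If $\dim Z\leq\lambda+2$ this contradicts Lemma \ref{nonvan}. In the global case we apply that lemma to $Z$. In the local case we apply it to a general fiber of the Stein factorization of $Z\ra V$; on this fiber $M\equiv0$ if $G=0$.
\end{proof}

\begin{proposition}\label{global}
In the global case $|H|\neq\emptyset$ and $\alpha_E>ag'_E$ for all $E$.
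\end{proposition}

\begin{proof}
Otherwise there is a least $t\in(0,a]$ for which a component $E$ of $\Gamma(t,a-t)$ has coefficient $1$. This coefficient has increased with $t$, so $g'_E>g_E$. Put $\lambda=a-t$ and $j=\lceil t\rceil-1$. If $j\geq1$ then $t>1$, so $G'$ is exceptional. Let $Z\subset E$ be a minimal stratum of the coefficient $1$ part of $\Xi$. By Lemma \ref{lift} 1), $\dim Z\leq n-1-j\leq\lambda+2$. This contradicts Lemma \ref{lift} 2).
\end{proof}

In the local case we gain one dimension, because $t+\lambda$ may vary.

\begin{proposition}\label{local}
In the local case every component $E$ of $G'$ which meets $S_1\cap\dots\cap S_{n-3}$ satisfies
$$\alpha_E>(n-2)g'_E+(a-n+2)g_E .$$
If $V$ is terminal, $(V,aM)$ is canonical and $H$ is Cartier outside a finite set, then $Y=\pi(S_1)\cap\dots\cap\pi(S_{n-3})$ is a terminal threefold.
\end{proposition}

\begin{proof}
Over an affine open set where $G=0$ we also have $G'=0$. Indeed, otherwise take the least $t$ for which $\Gamma(t,n)$ has a coefficient $1$, and apply Lemma \ref{lift} 2) with $j=0$. As the support of $G$ is a union of fibers, $g'_E>0$ implies $g_E>0$.

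Let $T_j=S_1\cap\dots\cap S_j$, with $T_0=W$. We prove by induction on $j\leq n-3$ that, for $0\leq t\leq j+1$, the components of $\Gamma(t,a-t)$ which meet $T_j$ have coefficient less than $1$. Suppose that this first fails at $t_0$, for a component $E$. Then
$$j<t_0\leq j+1,\qquad g'_E>g_E>0,\qquad \lambda_0:=a-t_0>n-4-j\geq-1 .$$
Move along the half line
$$(t,\lambda)=(t_0-ug_E,\ \lambda_0+ug'_E),\qquad u\geq0 .$$
On it $E$ keeps the coefficient $1$, and $t+\lambda\geq a$. Stop as soon as $\lambda\geq n-3-j$, or another component of $\Gamma(t,\lambda)$ meeting $E\cap T_j$ has coefficient $1$. At that moment we still have $t>j$. Let $Z\subset E\cap T_j$ be a stratum of least dimension of the coefficient $1$ part of $\Xi$. In the first case $\dim Z\leq n-1-j\leq\lambda+2$. In the second $\dim Z\leq n-2-j<\lambda+2$. Both contradict Lemma \ref{lift} 2). The case $j=n-3$, $t=n-2$ is the first claim.

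Under the further assumptions, every exceptional $E$ meeting $T_{n-3}$ satisfies
$$\alpha_E-1-(n-3)g'_E>0 .$$
If $g'_E\geq g_E+1$ this follows from the first claim. If $g'_E\leq g_E$ it follows from $\alpha_E>1$ and $\alpha_E\geq1+ag_E$. Now $Y$ is Cohen--Macaulay by \cite[Corollary 5.25]{KM}, and normal outside a finite set by Bertini; so it is normal. By adjunction the numbers above are the discrepancies of its resolution $T_{n-3}\ra Y$.
\end{proof}

\section{Riemann--Roch on the Fano reduction}\label{RR}

In this section and in the next, $(V,H)$ is a Fano reduction of dimension $n\geq4$, with $T$ a point and $n-3<a<n-2$. Thus $V$ has Picard number one. We put
$$m=n-3,\qquad \e=a-m,\qquad B=-(K_V+mH)\equiv\e H .$$
We compute as if $m$ members of $|H|$ cut out a threefold. So we set
$$\langle\,\cdot\,\rangle=(\,\cdot\,)\cdot H^m,\qquad \chi_H(D)=\sum_j(-1)^j\binom mj\chi(V,D-jH),$$
$$c_2=\tfrac12(B^2+mH^2)-\ch_2(V),\qquad v=\langle B^3\rangle,\qquad c=\langle Bc_2\rangle .$$
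Intersections with $\ch_2(V)$ make sense because $V$ is smooth in codimension two.

A {\bf marked point} $Q$ is a basket point together with a homomorphism $i_Q:\Cl(V)\ra\Z/r_Q$ such that $i_Q(B)=-1$. Let $k_Q$ be the order of $i_Q(H)$. Let $Q'$ be the marked point of index $r_Q/k_Q$ obtained by reducing $b_Q$ and $i_Q$. Points of index $1$ are discarded.

\begin{proposition}\label{basket}
There is an integral combination $\cB=\sum\nu_QQ$ of marked points such that, for every Weil divisor $D$,
\begin{equation}\label{vrr}
\chi_H(D)=\frac{\langle D(D+B)(2D+B)\rangle}{12}+\frac{\langle(2D+B)c_2\rangle}{24}+\sum_Q\nu_Q\Big(c_Q(D)+\frac{w(r_Q)}{24}\Big).
\end{equation}
Moreover
\begin{equation}\label{shape}
\cB=\sum_j\Big(Q_j-\frac1{k_{Q_j}}Q_j'\Big)+\cB^+,\qquad k_{Q_j}\geq2 ,
\end{equation}
where $\cB^+$ is a positive rational combination of points with $k_Q=1$, among which are all the $Q'_j$.
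\end{proposition}

\begin{proof}
Let $\Sigma$ be the finite set where $H$ is not Cartier (Lemma \ref{cartier}). Take $P$ very ample, with $\cO_V(H+P)$ globally generated. For $0\leq k\leq m$ let $Y_k$ be the intersection of $k$ general members of $|P|$ and $m-k$ general members of $|H+P|$. These are terminal threefolds: for $k=0$ by Proposition \ref{local}, and for $k>0$ by Bertini, since then $Y_k$ misses $\Sigma$. Their baskets are naturally marked.

All the sheaves $\cO_V(D)$ are Cohen--Macaulay \cite[Corollary 5.25]{KM}, so the Koszul complexes resolve the sheaves $\cO_{Y_k}(D)$. The formal identity
\begin{equation}\label{formal}
1-e^{-H}=e^P\big((1-e^{-H-P})-(1-e^{-P})\big)
\end{equation}
therefore gives
$$\chi_H(D)=\sum_k(-1)^k\binom mk\chi(Y_k,D+mP).$$
We insert \eqref{reid}. On the intersection of divisors $D_1,\dots,D_m$ its first two terms are the degree $n$ part of
$$e^{D-K_V/2}\big(1-\tfrac1{12}\ch_2(V)\big)\prod(1-e^{-D_i}).$$
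Using \eqref{formal} again, we obtain \eqref{vrr} with $\cB=\sum(-1)^k\binom mk\cB(Y_k)$.

It remains to prove \eqref{shape}. Let $Z$ be an $m$-dimensional component of the singular locus of $V$. Take a log resolution which is an isomorphism over the smooth locus. Over a dense open subset of $Z$ all its exceptional strata are smooth over $Z$. So it resolves simultaneously the three-dimensional slices transversal to $Z$ at points of this subset. These slices are terminal, and they form a connected family in which the singular point does not split. Hence they have one and the same marked basket $\cB_Z$, on which $H$ is Cartier.

For $x\in\Sigma$ let $e_{x,Z}$ be the local intersection number of $Z$ with the $m$ divisors defining $Y_0$. Outside $\Sigma$, the singular points of $Y_k$ are transversal intersections with the components $Z$, at general points. Counting them we get
$$\cB=\sum_{x\in\Sigma}\Big(\cB(Y_0,x)-\sum_Ze_{x,Z}\cB_Z\Big)+\sum_Z(H^m\cdot Z)\,\cB_Z .$$

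Let $V'\ra V$ be the index one cover of $H$ at $x$, of degree $k_x$. The $m$ divisors become Cartier and define a flat map $V'\ra\C^m$. Its central fiber $Y'$ covers $Y_0$ and is \'etale over it outside $x$. Thus $Y'$ is terminal, and the map is a $\Q$-Gorenstein deformation of $Y'$. The general fiber has $k_xe_{x,Z}$ points over $Z$, so
$$\cB(Y')=k_x\sum_Ze_{x,Z}\cB_Z .$$
On the other hand the cover $Y'\ra Y_0$ extends to a $\Q$-smoothing of $(Y_0,x)$. Over each basket point $Q$ there lie $k_x/k_Q$ copies of $Q'$. Therefore
$$\sum_Ze_{x,Z}\cB_Z=\sum_{Q\in\cB(Y_0,x)}\frac1{k_Q}Q' .$$
This proves \eqref{shape}, with $\cB^+=\sum(H^m\cdot Z)\cB_Z$.
\end{proof}

Let $r$ be the least common multiple of the $r_Q$ with $\nu_Q\neq0$.

\begin{corollary}\label{arith}
We have $c=24-\sum\nu_Qw(r_Q)$. For Weil divisors $D_1,D_2,D_3$,
\begin{equation}\label{cong}
\langle D_1D_2D_3\rangle\equiv\sum_Q\nu_Q\frac{b_Q^2\,i_Q(D_1)\,i_Q(D_2)\,i_Q(D_3)}{r_Q}\pmod\Z .
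\end{equation}
In particular $r\langle D_1D_2D_3\rangle$ is an integer.
\end{corollary}

\begin{proof}
By vanishing $\chi_H(0)=1$, which is the first formula. Modulo $\Z$ the bars in $c_Q$ can be dropped. This leaves a cubic polynomial in $i$ with leading coefficient $-b_Q^2/6r_Q$. Now take the mixed third difference of the integer valued function $\chi_H$.
\end{proof}

Let $w_0(x)=\sum w(\ell)$, where $\ell$ runs over the maximal prime powers dividing $x$. We call $\xi=\sum\nu_Qw(r_Q)-w_0(r)$ the {\bf excess} of $\cB$.

\begin{lemma}\label{excess}
Assume $c>0$. Then $\xi\geq0$.

If $\xi<3$, then all $\nu_Q\geq0$, and each prime $p\geq5$ dividing $r$ divides the index of exactly one point, counted with multiplicity. That index is a power of $p$.

If $\xi<\frac32$, the indices are pairwise coprime prime powers.
\end{lemma}

\begin{proof}
For coprime $x,y$ we have $w(xy)-w(x)-w(y)=(x-1)(y-1)(1-\frac1{xy})$. So $w(x)-w_0(x)$ is at least $\frac53$ if $x$ is not a prime power, and at least $\frac{18}5$ if in addition $x$ has a prime factor $p\geq5$. Also
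$$w_0(\mathrm{lcm}(x,y))=w_0(x)+w_0(y)-w_0(\gcd(x,y)).$$
This proves the lemma when all $\nu_Q\geq0$. It also shows that the excess of a sum of disjoint baskets is at least the sum of their excesses.

Suppose that a point $Q$, of index $s$, has multiplicity $-\mu<0$. Call {\bf block} the sum of $-\mu Q$ and of the points $Q_j$ in \eqref{shape} with $Q'_j=Q$. Different blocks are disjoint, so it is enough to show that a block has excess more than $3$.

Let $r_j=k_js$ be the indices of these $Q_j$. By \eqref{shape} we have $\mu<\sum1/k_j$, so there are at least $2\mu+1$ of them. The block contributes to $24-c$ the amount
$$\sum w(r_j)-\mu w(s)>\sum r_j(1-k_j^{-2})\geq\tfrac92s .$$
Hence $s\leq5$, and $s$ is a prime power. With $g=\gcd(r_j)$, the excess of the block is at least
$$\sum\big(w(r_j)-w_0(r_j)\big)+2\mu\,w_0(g)-\mu\,w(s).$$
If all the $r_j$ are prime powers, then $g\geq2s$ and this is at least $3s$. Otherwise it is at least $\frac53+w(s)>3$.
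\end{proof}

\section{Slopes of the tangent sheaf}\label{slopes}

\begin{lemma}\label{gaps}
In Lemma \ref{mmp} let $\dim W=k$ and $D\neq0$. Then $\theta\leq k$, and $\theta$ lies neither in $(k-\frac12,k)$ nor in $(k-\frac76,k-1)$.
\end{lemma}

\begin{proof}
Assume the contrary. Let $F$ be a general fiber of the Mori fiber space of Lemma \ref{mmp}, of dimension $f\leq k$. The restrictions $D_F$ and $H_F$ are ample, and $\theta>f-2$. Apply Proposition \ref{global} to $(F,(1-\eta)D_F+(1-\eta)\theta M)$ and let $\eta$ tend to $0$. Write $\theta=l+\sigma$, with $l\in\Z$ and $0<\sigma\leq1$. For general $S_0,\dots,S_l\in|H_F|$ we find that
$$(F,\ \sigma S_0+S_1+\dots+S_l+D_F)$$
is an lc pair with numerically trivial log canonical class. Its boundary contains $l+1$ reduced ample divisors.

We use adjunction \cite[Chapter 16]{K+}. If $(F,E+\sum\theta_iD_i)$ is lc, the different makes the normalization of $E$ an lc pair. Its coefficients are $1$ or of the form $(h-1+\sum k_i\theta_i)/h$, with integers $h\geq1$ and $k_i\geq0$. The second form holds at a point through which some $D_i$ passes, and then $k_i>0$.

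Apply this $f-1$ times, each time to a component of (the restriction of) a new one of the reduced ample divisors. We reach a smooth curve with a boundary of degree $2$. The remaining ample divisors restrict to nonzero divisors, which have disjoint supports by log canonicity. So there are at least $l+2-k$ points with coefficient $1$, and a further point coming from $S_0$. If $\sigma>\frac12$, the latter has coefficient $1-(1-\sigma)/h$ for some $h\geq1$, and all coefficients are at least $\frac12$. If $\sigma\geq\frac23$, all of them lie in $\{\frac12\}\cup[\frac23,1]$.

If $\theta>k$, then $l\geq k$ and the degree exceeds $2$. If $k-\frac12<\theta<k$, one coefficient is $1$ and one lies in $(\frac12,1)$, so the others add up to a number in $(0,\frac12)$. If $k-\frac76<\theta<k-1$, one coefficient lies in $(\frac56,1)$, so the others add up to a number in $(1,\frac76)$. All three cases are impossible.
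\end{proof}

\begin{proposition}\label{foliation}
Let $\cF$ be an algebraically integrable foliation on $V$ of rank $k$, with $0<k<n$, and write $-K_\cF\equiv sH$. Then:

1) $s<a$ and $s\leq k$;

2) if $k\geq n-3$, then $s\leq k-\frac12$;

3) if $k=n-2$ and $\e<\frac12$, then $s\leq k-\frac76$.
\end{proposition}

\begin{proof}
We may assume $s>0$. Let $p:U\ra U_0$ be the normalized family of closures of leaves, taken in the Chow variety. The evaluation $e:U\ra V$ is birational, and finite on the fibers of $p$. Write
$$e^*K_\cF=K_{\cF_U}+\sum\delta_EE ,$$
where $\cF_U$ is the induced foliation and the $E$ are exceptional.

We claim that $\delta_E\geq1$ if $E$ dominates $U_0$ (compare \cite{AD} and \cite{Dr}). Passing to the local index one cover of $K_\cF$ multiplies $\delta_E-1$ by a ramification index. So we may assume that $\cF$ is given by a $k$-vector field $\zeta$ and that $\delta_E\in\Z$. At a general $u\in E$ choose coordinates $y_1,\dots,y_k$ along the fibers of $p$, such that $E=\{y_1=0\}$ and $y_2,\dots,y_k$ come from $V$. Contracting $\zeta$ with $dy_2\wedge\dots\wedge dy_k$ gives a vector field on the normal variety $V$. Its lift is a unit times $y_1^{\delta_E}\partial/\partial y_1$.

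If $\delta_E\leq0$, a nonconstant orbit reaches $e(u)$ in finite time. So the field does not vanish at $e(u)$, and only one orbit passes through this point. Then the $y_1$-axes through the points of $e^{-1}(e(u))$ near $u$ all have the same image. But $e$ is injective off $E$ near $u$. This proves the claim.

Let $F$ be a general fiber of $p$. Then $K_F+\Delta_F+sH|_F\equiv0$, with $\Delta_F=\sum\delta_EE|_F$. If $N_0$ is a general very ample divisor on $U_0$, then $e_*p^*N_0$ is ample, as $V$ has Picard number one. Its pull-back to $F$ is an effective ample divisor $N$, supported in $\Delta_F$.

Choose $W$ dominating $U$. Let $\tilde F\ra F$ be the corresponding fiber, which we may take to be a log resolution, and let $D$ be the support of the pull-back of $N$. For $0\leq t<s$ the push-forward of $K_{\tilde F}+D+tM$ is at most $K_F+\Delta_F+tH|_F$, which is anti-ample. So the threshold $\theta$ of $(\tilde F,D,M)$ is at least $s$. Since $D$ is big and $\tilde F$ is a general fiber,
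$$s\leq\theta<a(\tilde F,M)\leq a .$$
By Theorem \ref{known} 1), $a(\tilde F,M)\leq k$ in case 2), and $a(\tilde F,M)\leq k-1$ in case 3). Now apply Lemma \ref{gaps}.
\end{proof}

Put $\gamma=c/v$ and $N=1/\e$. Let $\mu_1\geq\dots\geq\mu_n$ be the Harder--Narasimhan slopes of $T_V$ with respect to $H$, repeated according to rank and divided by $H^n$. Their sum is $a$.

\begin{proposition}\label{km}
We have
\begin{equation}\label{bog}
m+\e^2(1-2\gamma)\leq\sum\mu_i^2 .
\end{equation}
Moreover $\gamma\geq\frac14$ if $N\leq2$, $\gamma\geq\frac14N^2$ if $N>2$, and $\gamma\geq\frac1{36}(11N^2-6N)$ if $N\geq6$.
\end{proposition}

\begin{proof}
The left side of \eqref{bog} is $2\ch_2(V)\cdot H^{n-2}/H^n$. A general complete intersection surface of high degree lies in the smooth locus, and the graded pieces of the filtration stay semistable on it. Adding Bogomolov's inequalities $2\ch_2\leq c_1^2/\mathrm{rank}$ for these pieces gives \eqref{bog}.

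A proper term of the filtration whose slopes are all positive is an algebraically integrable foliation \cite{KST}. By Proposition \ref{foliation} its slopes add up to less than $a$. Applied to the largest such term, this shows that all the $\mu_i$ are positive. So Proposition \ref{foliation} bounds $\mu_1+\dots+\mu_k$ at every inner vertex of the Harder--Narasimhan polygon. The polygon therefore lies below the concave polygon, with the same end points, whose slopes are
\begin{align*}
&(1^{(n-4)},\tfrac34,\tfrac34,\e-\tfrac12,0)&&\hbox{if }N\leq2,\\
&(1^{(n-4)},\tfrac12,\tfrac12,\e,0)&&\hbox{if }N>2,\\
&(1^{(n-4)},\tfrac12,\tfrac13,\tfrac16+\e,0)&&\hbox{if }N\geq6 .
\end{align*}
By Karamata's inequality, $\sum\mu_i^2$ is at most the sum of the squares of these slopes. In the first case \eqref{bog} gives $\gamma\geq\frac1{16}(8N-3N^2)\geq\frac14$, since $1<N\leq2$. In the other two it gives the stated bounds.
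\end{proof}

\section{Adjunction Theory above $n-3$}

For terminal $X$, the assumption of the next theorem says that $K_X+(n-3)L$ is not pseudo-effective.

\begin{theorem}\label{main}
Let $(X,L)$ be a quasi-polarized pair of dimension $n\geq4$ with $a=a(X,L)>n-3$. Let $(V,H)$, with $V\ra T$, be a Fano reduction.

1) Either the general fiber of $V\ra T$, polarized by $H$, is one of the pairs in Proposition \ref{list}; or $T$ is a point, $a\leq n-2$ and $H$ is Cartier outside a finite set.

2) The denominator of $a$ is at most $66$. In particular $a\geq n-3+\frac1{66}$.

3) The denominator of $a$ is $66$ if and only if
$$(V,H)\cong\big(\proj(1,5,6,22,33,66^{(n-4)}),\cO(66)\big),$$
and then $a=n-3+\frac1{66}$.

4) For all $n\geq4$ and $1\leq q\leq66$ there is a smooth quasi-polarized pair of dimension $n$ with $a=n-3+\frac1q$.
\end{theorem}

Part 1) follows from Lemma \ref{cartier}, applied to the general fiber, and Proposition \ref{list}. In that list the denominators are at most $6$. So for 2) and 3) we may assume that we are in the situation of Section \ref{RR}.

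\subsection{The bound on the denominator}

\begin{proof}[Proof of 2)]
Write $\e=p/q$ in lowest terms and assume $q\geq66$. We show that $p=1$ and $q=66$.

By Proposition \ref{km}, $c>0$. By Corollary \ref{arith} and Lemma \ref{excess},
$$rc=\Phi(r)-r\xi\leq\Phi(r),\qquad\hbox{where }\ \Phi(r)=r\,(24-w_0(r)).$$
Only finitely many $r$ have $\Phi(r)>0$, and they are easily listed (compare \cite{Su}). If $r$ has at most three prime factors, the largest value is $\Phi(5\cdot7\cdot8)=1251$. The other positive values are
$$\begin{array}{c|ccccccccc}
r&210&330&390&420&462&546&630&660&840\\ \hline
\Phi(r)&1717&1361&823&2489&955&29&1231&1237&1513
\end{array}$$

Some integral combination $A$ of $B$ and $H$ satisfies $B\equiv pA$. Hence $rv=p^3r\langle A^3\rangle$ is a positive multiple of $p^3$, and $\gamma\leq2489/p^3$. We compare this with Proposition \ref{km}, where $N=q/p$.

If $N\leq2$, then $p\geq33$, which contradicts $\gamma\geq\frac14$. So $N>2$. Then $pq^2\leq4\cdot2489$, whence $p\leq2$ and $N\geq6$. Now $\gamma\geq\frac{10}{36}N^2$ gives $pq^2\leq8960<2\cdot67^2$. Since $p$ and $q$ are coprime, $p=1$.

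So $N=q\geq66$ and $\gamma=rc/rv\geq1320$. It follows that
$$rv=1,\qquad r\in\{210,330,420,840\},\qquad \xi\leq(\Phi(r)-1320)/r<3 .$$
Let $\ell\geq5$ be a prime factor of $r$. By Lemma \ref{excess} exactly one point $Q$ has index divisible by $\ell$, and its index is $\ell$. Then \eqref{cong}, with $D_1=D_2=D_3=B$, gives
\begin{equation}\label{square}
1\equiv-b_Q^2\,r/\ell\pmod\ell .
\end{equation}
So $-r/\ell$ is a square modulo $\ell$. This fails for $(r,\ell)=(210,5)$, $(420,7)$ and $(840,5)$. Therefore $r=330$ and $\xi<\frac32$. The basket consists of four points, of indices $2,3,5,11$, and $\gamma=1361$. Note that every Weil divisor $D$ is numerically an integral multiple of $B$, namely $D\equiv r\langle DB^2\rangle B$.

For $q\geq68$ Proposition \ref{km} gives $\gamma>1400$, which is false. Let $q=67$. The vertices of the Harder--Narasimhan polygon then have heights in $\frac1{67}\Z$, so the bounds of Proposition \ref{foliation} can be rounded down. The polygon lies below the one with slopes $(1^{(n-4)},\frac{33}{67},\frac{22}{67},\frac{13}{67},0)$. Then \eqref{bog} reads
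$$1768=67^2+1-2\cdot1361\leq33^2+22^2+13^2=1742,$$
which is false. Hence $q=66$.
\end{proof}

\subsection{The extremal pair}

\begin{proof}[Proof of 3)]
One implication is clear. Let $q=66$; we continue the previous proof.

If $D\equiv0$, then \eqref{cong} for $D,B,B$ shows that all $i_Q(D)$ vanish. By vanishing and \eqref{vrr} we get $h^0(D)=\chi_H(D)=\chi_H(0)=1$. Thus $\Cl(V)=\Z B$ and $H\sim66B$, and $R=\bigoplus_jH^0(V,jB)$ is factorial.

The general hypersurface $X_{66}\subset\proj(1,5,6,22,33)$ is a terminal Fano threefold with $-K=\cO(1)$ and $(-K)^3=\frac1{330}$. It has one quotient point of each index $2,3,5,11$ \cite[16.6]{IF}. By \eqref{square} its basket is the same as ours. Comparing \eqref{reid} and \eqref{vrr}, we get $\chi_H(jB)=h^0(X_{66},\cO(j))$ for $j\geq0$. By vanishing on $V$ it follows that $R$ has Hilbert series
$$\prod_{i=0}^n(1-t^{d_i})^{-1},\qquad(d_0,\dots,d_n)=(1,5,6,22,33,66^{(n-4)}).$$
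So it is enough to find algebraically independent elements $x_i\in R_{d_i}$.

Choose $x_0\neq0$ and $x_1\notin\C x_0^5$; they are independent. Suppose that $x_0,\dots,x_h$ have been chosen, with $1\leq h<n$. We claim that $\omega=dx_0\wedge\dots\wedge dx_h$ has no divisorial zero on $\mathrm{Spec}\,R$. It suffices to show that its contraction with the Euler field, a twisted $h$-form on $V$, has zero divisor $Z=0$.

Let $h=1$. In degrees less than $5$ there are only the powers of $x_0$, so $x_0$ and all the $x_1-\beta x_0^5$ are prime. Hence $x_0dx_1-5x_1dx_0$ has no divisorial zero.

Let $h\geq2$. The form defines an algebraically integrable foliation of rank $k=n-h$, with
$$-K_\cF\sim-K_V-(d_0+\dots+d_h)B+Z\equiv s_0H+Z .$$
Here $s_0=k-\frac76$ for $h=2$, $s_0=k-\frac12$ for $h=3$, and $s_0=k$ for $h\geq4$. So $Z=0$ by Proposition \ref{foliation}, and the claim is proved.

By the Hilbert series, $R'=\C[x_0,\dots,x_h]$ agrees with $R$ in degrees less than $d_{h+1}$, and we can choose $x_{h+1}\in R_{d_{h+1}}\setminus R'$. Suppose that $x_{h+1}$ is algebraic over $R'$. Then $dx_{h+1}=\sum f_idx_i$, with $f_i$ rational and homogeneous of degree $d_{h+1}-d_i$. Each $f_i\omega$ is regular, so $f_i\in R$ by the claim, and hence $f_i\in R'$. Euler's formula gives $d_{h+1}x_{h+1}=\sum d_if_ix_i\in R'$, a contradiction.
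\end{proof}

\subsection{Examples}

\begin{proof}[Proof of 4)]
If $a(X,L)\geq1$, the bundle $\proj(L\oplus\cO_X)$ with its tautological class has invariant $a(X,L)+1$. So let $n=4$.

Choose weights $(d_1,\dots,d_4)$ as follows, and let $d$ be their sum:
$$\begin{array}{c|cccc}
q&1,\dots,6&7,\dots,18&19,\dots,42&43,\dots,66\\ \hline
\hbox{weights}&(1,1,1,3)&(1,2,6,9)&(1,6,14,21)&(5,6,22,33)
\end{array}$$
Then $d_3\leq q\leq d$, and there is a monomial $\mu$ of degree $q$ in $x_1,\dots,x_4$. Let $f$ be a form of degree $d$ with an isolated singularity. In the first three cases take the Fermat form, and in the last take $x_1^{12}x_2+x_2^{11}+x_3^3+x_4^2$. The fourfold
$$V=\{y\,x_0^{d-q}=f\}\subset\proj(1,d_1,\dots,d_4,q)$$
is normal, and $-K_V=\cO(q+1)$. Let $X\ra V$ be a resolution on which the moving part $L$ of $|\cO(q)|$ is free. On the chart $\{x_0=1\}=\mathbb A^4$ this system contains the functions $1,x_1,x_2,x_3,f,\mu$. So $L$ is big. Pushing forward to $V$ gives $a(X,L)\geq1+\frac1q$.

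Let $\Omega=dx_1\wedge\dots\wedge dx_4$, and let $\sum l_EE\in|L|$ be the member given by the function $1$. Then $l_E$ is the largest pole order along $E$ of a function in the system. It remains to show that
$$\ord_E\Omega+\big(1+\tfrac1q\big)l_E\geq0$$
for all prime divisors $E\subset X$.

Compactify $\mathbb A^4$ to $\proj(1,d_1,\dots,d_4)$, with boundary $D=\{x_0=0\}$. We may assume that the center of $E$ lies in $D$. Let $S$ be the closure of $\{f=1\}$. The form $\Omega/(f-1)$ has divisor $-D-S$, and $D+S$ has normal crossings in the orbifold charts. So the log discrepancy
$$\alpha=1+\ord_E\Omega-\ord_E(f-1)$$
of $E$ for $D+S$ is a nonnegative integer, and $\ord_E\Omega+l_E\geq\alpha-1$. If $\alpha\geq1$ we are done. If $\alpha=0$, the center of $E$ is $D$ or $D\cap S$. At its generic point the ambient space is smooth and no $x_i$ with $i\geq1$ vanishes. Thus $\mu$ has a pole of order at least $q$ along $E$, and $l_E/q\geq1$.
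\end{proof}

\begin{remark}
The assumption $n\geq4$ is needed, since $a(\proj^3,\cO(d))=4/d$. Nor does the bound extend to $a>n-4$. The last construction works in five variables as well: the weights $(41,42,498,1162,1743)$ and the form $x_1^{84}x_2+x_2^{83}+x_3^7+x_4^3+x_5^2$ give $a=n-4+\frac1{3486}$ for all $n\geq5$.
\end{remark}

\section{Applications}

\begin{corollary}\label{gap}
Let $n\geq4$.

1) Let $(X,L)$ be a quasi-polarized pair of dimension $n$ with canonical singularities. If $K_X+tL$ is pseudo-effective for some $t<n-3+\frac1{66}$, then so is $K_X+(n-3)L$.

2) The Fujita invariants of $n$-dimensional quasi-polarized pairs which lie in $(n-3,\,n-3+\frac1{33}]$ are exactly the numbers $n-3+\frac1q$ with $33\leq q\leq66$.
\end{corollary}

\begin{proof}
Both follow from Theorem \ref{main}. For 2), note that a reduced fraction $p/q$ with $p\geq2$ and $q\leq66$ is at least $\frac2{65}$.
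\end{proof}

On threefolds the Fujita invariant can be positive and arbitrarily small. This cannot happen for linear sections, apart from those of scrolls and cones.

\begin{corollary}\label{sections}
Let $X\subset\proj^N$ be a variety of dimension $n\geq4$ which is not covered by linear spaces of dimension $n-3$. Assume that its general three-dimensional linear section $Y$ is uniruled. Then the denominator of $a(Y,\cO(1))$ is at most $66$. In particular $a(Y,\cO(1))\geq\frac1{66}$.
\end{corollary}

\begin{proof}
Let $a=a(X,\cO(1))$ and $m=n-3$. Let $Y_W$ be the preimage of $Y$ in a resolution $W$. For $t=\max\{a,m\}$ the divisor $K_W+tM$ is $\Q$-effective by \cite{BCHM}, and so is its restriction $K_{Y_W}+(t-m)M$. As $Y$ is uniruled, this gives $a>m$ and $a(Y,\cO(1))\leq a-m$.

Take a Fano reduction $V\ra T$, dominated by $W$. If $\dim T\geq3$, the general fiber is $(\proj^{n-3},\cO(1))$ by Theorem \ref{main} 1). Its transform in $X$ has degree one, which is excluded. So $\dim T\leq2$.

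Let $Y'$ be the normalization of the image of $Y_W$ in $V$. This image is a component of the intersection of $m$ members of $|H|$, which meet transversally at its generic point. By repeated adjunction, $K_{Y'}+\Theta\equiv(K_V+mH)|_{Y'}$ with $\Theta\geq0$. So the push-forward of $K_{Y_W}+(a-m)M$ is numerically anti-effective on the general fiber of $Y'\ra T$, which has positive dimension. Hence this divisor is not big, and $a(Y,\cO(1))=a-m$. Now apply Theorem \ref{main} 2).
\end{proof}

\end{document}
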